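\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz-cd}
\usepackage[colorlinks,linkcolor=blue,citecolor=violet]{hyperref}

\newtheorem{teor}{Theorem}[section]
\newtheorem{coroll}[teor]{Corollary}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lemma}[teor]{Lemma}
\theoremstyle{definition}
\newtheorem{defne}[teor]{Definition}
\newtheorem{rem}[teor]{Remark}
\newtheorem{exampl}[teor]{Example}
\newtheorem{rec}[teor]{Recall}
\newtheorem{cons}[teor]{Construction}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\nCat}[1]{#1\text{-}\Cat}
\newcommand{\oCat}{\nCat{\omega}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Th}{\W_\infty}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Ch}{\mathsf{C}}
\newcommand{\Br}{\mathsf{B}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\id}{\operatorname{id}}
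\newcommand{\cone}{\operatorname{cone}}
\newcommand{\cm}{\mathbin{\downarrow}}
\newcommand{\un}{\backslash}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bx}{\mathbf{x}}

\begin{document}

\title{Exotic basic localizers of strict $\omega$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Grothendieck's minimality conjecture, proved by Cisinski for categories and by Chiche for 2-categories, fails for strict $\omega$-categories: the Thomason equivalences do not form the smallest basic localizer. We construct continuum many basic localizers that lie inside the class of Thomason equivalences and agree with it on $n$-categories for every finite $n$. This answers in the negative two of the generalization problems proposed by Ara and Maltsiniotis.

Our localizers come from a notion of tame map between the chain complexes of $\omega$-categories. We prove that lax adjoints, iterated through all dimensions, induce tame homotopy equivalences. We then obtain Quillen's Theorem~A for such equivalences by resolving an $\omega$-category over a base into its lax slices.
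\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In dimension 1, Quillen's Theorem~A \cite{Quillen} accounts for all weak equivalences between small categories. To make this precise, Grothendieck's~\cite{PS} introduces \emph{basic localizers}: weakly saturated classes of functors that make every category with a terminal object contractible and satisfy the relative form of Theorem~A. The main example is the class $\Th$ of \emph{Thomason equivalences}, the functors whose nerve is a weak homotopy equivalence. Grothendieck conjectured that there is no smaller one. This was proved in Cisinski's~\cite{Cisinski}, and Chiche's~\cite[Theorems 6.33 and 6.37]{Chiche} carried the theory to dimension 2. Their results can be summarized as follows.

\begin{teor}[Cisinski, Chiche]\label{classical}
Let $n=1$ or $n=2$.
\begin{enumerate}
\item The Thomason equivalences form the smallest basic localizer of $\nCat{n}$.
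\item Restriction is a bijection from the basic localizers of $\nCat{n}$ to those of $\Cat$.
\end{enumerate}
\end{teor}

For strict $\omega$-categories, Thomason equivalences are defined by means of Street's nerve. In the introduction of~\cite{AMI}, Ara and Maltsiniotis observe that the notion of basic localizer extends to this setting, and include the generalization of both parts of Theorem~\ref{classical} in their programme. Much of the surrounding theory has since been generalized. Theorem~A is proved in their~\cite{AMI,AMII}, Theorem~B in Ara's~\cite{AraB}, and the comparison of nerves and the invariance under dualities in~\cite{AMnerves}. Gagna's~\cite{Gagna} shows that strict $\omega$-categories model homotopy types, and a Thomason model structure is announced in the recent preprint~\cite{OpenAI}.

We prove that both parts of Theorem~\ref{classical} are false for $n=\omega$.

\begin{teor}\label{intromain}
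There are $2^{\aleph_0}$ distinct basic localizers of $\oCat$ that are contained in $\Th$ and have the same restriction as $\Th$ to $\nCat{n}$ for every finite $n$.
\end{teor}

Grothendieck's axioms can be transcribed to $\oCat$ in more than one way, since slices have several duals and terminal objects have several analogues. A counterexample should not depend on such a choice. So we prove Theorem~\ref{intromain} for what we call \emph{strong} basic localizers (Definition~\ref{defloc} and Theorem~\ref{main}). These are saturated and stable under all dualities. They satisfy Theorem~A for every orientation of the slices, also for triangles that commute only up to a transformation. And they contain all \emph{iterated lax adjoints}, a class that covers Chiche's contractibility axiom together with its inductive and coinductive extensions to higher dimensions.

One Thomason equivalence that escapes these axioms is easy to describe. Let $E$ have three non-identity cells $a_k,b_k,c_k$ in each dimension $k\geq 0$, where $a_{k+1}$, $b_{k+1}$ and $c_{k+1}$ all go from $a_k$ to $b_k$. The parallel cells $a_k$ and $c_k$ span a $k$-sphere, and the map to $E$ from the wedge of these spheres at $a_0$ is a Thomason equivalence. But the spheres of $E$ share more and more of their low-dimensional cells as $k$ grows, while those of the wedge stay apart. We record this by calling a set of simplices \emph{tame} if it looks finite up to any given dimension. The work lies in showing that Theorem~A respects tameness.

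Our method has parallels with two ideas of Mesiti's~\cite{Mesiti} on colimits in lax slices. The first is that a lax adjoint, although it gives only adjunctions between homs, still preserves suitable colimits once one keeps track of a distinguished class of maps. We iterate the laxness through all dimensions and prove that iterated lax adjoints induce tame homotopy equivalences on chains (Theorem~\ref{laxadj}). The second is to present an object over a base as a colimit of essentially conical shape, changing base by comma objects. The counterpart here is a simplicial resolution by lax slices (Construction~\ref{bar}), which yields Theorem~A (Theorem~\ref{thmA}). No theorem of~\cite{Mesiti} is needed.

Our tools are classical: Quillen's bisimplicial argument~\cite{Quillen}, Eilenberg and Mac Lane's acyclic models~\cite{EM}, and the geometric series of homological perturbation theory. Imposing conditions on the supports of chain maps is an idea from controlled algebra, as in Pedersen and Weibel's~\cite{PW}.

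\subsection*{Outline of the paper}
In Section~\ref{secslices}, we recall lax slices and define iterated lax adjoints and basic localizers. In Section~\ref{secadj}, we introduce tame chains and prove the general theorem on iterated lax adjoints. In Section~\ref{secA}, we prove that tame equivalences form a strong basic localizer. In Section~\ref{secfail}, we construct the counterexamples.

\section{Lax slices and basic localizers}\label{secslices}

In this section, we fix the axioms that our examples will satisfy.

All $\omega$-categories are small and strict, and all $\omega$-functors are strict. An $n$-category is an $\omega$-category whose cells above dimension $n$ are identities. We write $X(x,y)$ for hom-$\omega$-categories, $\1$ for the terminal $\omega$-category and $[m]$ for the poset $\{0<\dots<m\}$. Every set $J$ of positive integers gives a \emph{duality} $X\mapsto X^J$, which reverses the $j$-cells for $j\in J$. We write $X^\circ$ when all cells are reversed.

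\begin{rec}[{\cite[Appendices A and B]{AMjoint}, \cite[Sections 6 and 7]{AMII}}]\label{reccomma}
Let $(-)^S$ be the right adjoint of the Gray tensor product $S\otimes-$. An oplax transformation is an $\omega$-functor $X\to C^{[1]}$. The two projections $C^{[1]}\rightrightarrows C$ are the source and target of a category internal to $\oCat$, natural in $C$, whose object of composable pairs is $C^{[2]}$.

The \emph{comma} of $u\colon A\to C$ and $v\colon B\to C$ is $u\cm v=A\times_C C^{[1]}\times_C B$. Its objects are the triples $(a,b,f\colon ua\to vb)$. By the recursive description of the cells of $C^{[1]}$ as cylinders (see also Lafont, M\'etayer and Worytkiewicz's~\cite{LMW}), its homs are again commas:
\begin{equation}\label{homcomma}
(u\cm v)\big((a,b,f),(a',b',f')\big)\;\cong\;\big(f'\circ u(-)\big)\cm\big(v(-)\circ f\big).
\end{equation}
The comma on the right is taken over $C(ua,vb')$, and the isomorphism commutes with the projections to $A(a,a')$ and $B(b,b')$. For objects $c,c'$ of $C$, we have $c\cm c'\cong C(c,c')^\circ$.

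Given $v\colon A\to C$ and an object $c$ of $C$, the \emph{lax slice} $c\un A$ is $c\cm v$.
\end{rec}

\begin{defne}\label{defadj}
The \emph{iterated lax adjoints} form the largest class of $\omega$-functors in which every member $u\colon A\to B$ satisfies at least one of the following conditions.
\begin{itemize}
\item[(L)] For every $b\in B$ there are $rb\in A$ and a 1-cell $\varepsilon_b\colon u(rb)\to b$ such that, for every $a\in A$, the $\omega$-functor $\varepsilon_b\circ u(-)\colon A(a,rb)\to B(ua,b)$ is in the class.
\item[(R)] For every $b\in B$ there are $rb\in A$ and a 1-cell $\eta_b\colon b\to u(rb)$ such that, for every $a\in A$, the $\omega$-functor $u(-)\circ\eta_b\colon A(rb,a)\to B(b,ua)$ is in the class.
\end{itemize}
\end{defne}

\begin{exampl}\label{exadj}
To show that a class consists of iterated lax adjoints, it suffices to check that each member satisfies (L) or (R) with respect to that class.
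\begin{enumerate}
\item Isomorphisms and duals of iterated lax adjoints are iterated lax adjoints. If $u$ is one, then so is $Y\times u$ for every $Y$: use identities in the first coordinate.
\item Left and right adjoint functors between categories are iterated lax adjoints. Hence so are the lax left adjoint 2-functors of Gray's~\cite{Gray} and Mesiti's~\cite{Mesiti}, for which the functors $\varepsilon_b\circ u(-)$ have adjoints.
\item The map $X\to\1$ is an iterated lax adjoint exactly when $X$ has an object $t$ such that all the maps $X(x,t)\to\1$, or all the maps $X(t,x)\to\1$, are iterated lax adjoints. This includes the 2-categories of Chiche's axiom, in which every $X(x,t)$ has a terminal object.
\item The projections $\id_C\cm v\to B$ satisfy (L) with $rb=(vb,b,\id)$ and $\varepsilon_b=\id$, since by~\eqref{homcomma} the maps on homs are projections of the same kind. Likewise, the projections $u\cm\id_C\to A$ satisfy (R). In particular, $c\un C\to\1$ and both projections $C^{[1]}\to C$ are iterated lax adjoints.
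\end{enumerate}
\end{exampl}

\begin{defne}\label{defloc}
A \emph{basic localizer} of $\oCat$ is a class $\W$ of $\omega$-functors such that:
\begin{enumerate}[label=\textup{(W\arabic*)}]
\item $\W$ contains the identities, satisfies two-out-of-three, and contains every $j$ that has a retraction $\rho$ with $j\rho\in\W$;
\item every $c\un C\to\1$ is in $\W$;
\item if $u\colon A\to B$ is an $\omega$-functor over $C$ and $c\un u\colon c\un A\to c\un B$ is in $\W$ for every object $c$ of $C$, then $u\in\W$.
\end{enumerate}
We call $\W$ \emph{strong} if, moreover, it is saturated (it is the class of maps inverted by some functor), it is stable under all dualities, and it contains all iterated lax adjoints.
\end{defne}

Saturation implies (W1), and containing the iterated lax adjoints implies (W2). Stability under dualities gives (W3) for all the dual slices. The lax forms of the axioms follow as well.

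\begin{prop}
Let $\W$ be a strong basic localizer.
\begin{enumerate}
\item If there is an oplax or a lax transformation $f\Rightarrow g$, then $f\in\W$ if and only if $g\in\W$.
\item Consider $u\colon A\to B$, $v\colon A\to C$, $w\colon B\to C$ and an oplax transformation $\alpha\colon v\Rightarrow wu$. If all the induced maps $c\un A\to c\un B$ are in $\W$, then $u\in\W$.
\end{enumerate}
\end{prop}
\begin{proof}
The oplax case of (i) follows from Example~\ref{exadj}(iv) and two-out-of-three, and the lax case is dual.

For (ii), composition with $\alpha$ gives $g\colon\id_C\cm v\to\id_C\cm w$, which lies strictly over $C$ and covers $u$. By Example~\ref{exadj}(iv) and (W3), it suffices to show that every $c\un g$ is in $\W$. Let
\[
j\colon c\un A\longrightarrow c\un(\id_C\cm v)\cong\{c\}\times_C C^{[2]}\times_C A
\]
be the inclusion of the fibre over $c$. It has a retraction $\rho$, given by composition, and $j\rho$ is induced by the endofunctor $(0,0,2)$ of $[2]$. The natural transformation from this endofunctor to the identity is trivial at $0$ and $2$. So $[2]\otimes[1]\to[2]\times[1]\to[2]$ induces an oplax transformation $j\rho\Rightarrow\id$, and $j\in\W$ by (i) and (W1). The same holds for $B$. Since $c\un g$ restricts along these inclusions to the given map $c\un A\to c\un B$, it is in $\W$.
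\end{proof}

\section{Iterated lax adjoints and tame chains}\label{secadj}

In this section, we equip the chains of an $\omega$-category with a notion of tameness, and we prove that iterated lax adjoints induce tame homotopy equivalences. As Definition~\ref{defadj} is coinductive, the homotopies have to be built through all dimensions at once. For this we use a finer notion, that of controlled map.

\begin{cons}\label{nerve}
Let $X$ be an $\omega$-category. For a sequence $\bx=(x_0,\dots,x_m)$ of objects, put
\[
X(\bx)=X(x_0,x_1)\times\dots\times X(x_{m-1},x_m),\qquad X_m=\coprod_{\bx}X(\bx).
\]
Composition and identities make $X_\bullet$ a simplicial $\omega$-category. Given natural numbers $m_1,m_2,\dots$ with $m_i=0$ for $i>k$, the set of objects of $(\cdots(X_{m_1})\cdots)_{m_k}$ does not depend on $k$. These sets form the \emph{multisimplicial nerve} of $X$, whose realization we denote by $|X|$. We call their elements \emph{multisimplices}, of \emph{type} $(m_1,\dots,m_k)$ and degree $\sum m_i$.

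Notice that $X_0$ is discrete and that $Y_\bullet$ is constant when $Y$ is discrete. So a nondegenerate multisimplex has a type $(m_1,\dots,m_k)$ with all $m_i\geq1$, and $k\leq n$ if $X$ is an $n$-category.

A multisimplex $\sigma$ is the same as a sequence $\bx$ of $m_1+1$ objects, its \emph{head}, together with a multisimplex of $X(\bx)$, its \emph{tail}. The \emph{$l$-prefix} of $\sigma$ is the list of the first $l$ heads obtained by repeatedly passing to the tail. A multisimplex of type $(m_1,\dots,m_k)$ is determined by its $(k+1)$-prefix.
\end{cons}

\begin{rec}\label{recthomason}
The class $\Th$ satisfies (W3), by~\cite{AMI,AMII}, and it is stable under dualities, by~\cite{AMnerves}. It is also proved in~\cite{AMnerves} that, on $n$-categories, Street's nerve and the multisimplicial nerve give naturally isomorphic homotopy types.

For both nerves, the inclusion of the largest sub-$n$-category of $X$ is bijective on nondegenerate simplices of degree at most $n$, hence $n$-connected. Letting $n$ grow, we see that an $\omega$-functor $u$ is in $\Th$ if and only if $|u|$ is a weak homotopy equivalence.
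\end{rec}

We fix a nonzero commutative ring $R$. All complexes are nonnegatively graded complexes of free $R$-modules with a chosen homogeneous basis, and all linear maps are homogeneous. For a linear map $f$ and a set $U$ of basis elements, $f\langle U\rangle$ denotes the union of the supports of the $f(\sigma)$ with $\sigma\in U$.

\begin{defne}
A \emph{tame structure} is a collection of subsets of the basis, called \emph{tame}, that contains the finite sets and is closed under subsets and finite unions. A linear map $f$ is \emph{tame} if $f\langle U\rangle$ is tame whenever $U$ is.

A \emph{control structure} is a sequence of finer and finer partitions of the basis into \emph{$l$-blocks}, for $l\geq1$. By convention, the whole basis is the only $0$-block. A linear map $f$ is \emph{$l$-controlled} if $f\langle U\rangle$ meets finitely many $l$-blocks for every $l$-block $U$. It is \emph{controlled} if this holds for all $l$.

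A \emph{tame} (resp.\ \emph{controlled}) \emph{complex} is a complex with such a structure whose differential is tame (resp.\ controlled). In a controlled complex, we declare a set to be tame if it meets finitely many $l$-blocks for every $l$. Controlled maps are then tame.
\end{defne}

Tame maps, and $l$-controlled maps for each $l$, are closed under composition and finite sums. Finite direct sums, shifts $K[1]$ and mapping cones inherit either structure. So the usual calculus of cones applies in the tame and in the controlled homotopy category. In particular, a chain map is a homotopy equivalence exactly when its cone is contractible. Composing with a homotopy equivalence does not change the homotopy type of a cone. And if $gf$ is a homotopy equivalence, then $\cone(g)\simeq\cone(f)[1]$.

\begin{defne}
A tame or controlled complex $K$ is a \emph{twisted sum} of complexes $K_i$, with \emph{weights} $w_i\in\mathbb{N}$, if $K=\bigoplus_iK_i$ as a based graded module and its differential is $\bigoplus_i d_{K_i}+\partial$, where $\partial$ strictly lowers weights. We require the tame sets of $K$ to be the finite unions of tame sets of the $K_i$. In the controlled case, we require the $l$-blocks of $K$ to be those of the $K_i$, for $l\geq1$.

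For a controlled complex $K$, we write $K^\flat$ for the same complex with delayed partitions: the $(l+1)$-blocks of $K^\flat$ are the $l$-blocks of $K$, for $l\geq0$.
\end{defne}

\begin{cons}\label{chains}
Let $\Ch(X)$ be the normalized total complex of the multisimplicial nerve of $X$, with coefficients in $R$. Its basis consists of the nondegenerate multisimplices, and it computes the homology of $|X|$. We put two basis elements in the same $l$-block when they have the same $l$-prefix. Thus \emph{a set of nondegenerate multisimplices is tame when it has finitely many $l$-prefixes for every $l$}.

The $l$-prefix of $f(\sigma)$ depends only on that of $\sigma$, so $\Ch(f)$ is controlled for every $\omega$-functor $f$. The differential is controlled too. Indeed, faces in directions $i>l$ leave the $l$-prefix unchanged, while the $l$-prefix of $\sigma$ determines both the number of its faces in directions $i\leq l$ and their $l$-prefixes.

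Now let $Y_\bullet$ be a simplicial $\omega$-category in which each $Y_m$ is given as a coproduct of \emph{summands}, and the simplicial operators send summands into summands. We write $\Ch(Y_\bullet)$ for the total complex of $m\mapsto\Ch(Y_m)$, not normalized in $m$. We control it as the twisted sum of the complexes $\Ch(Y)^\flat[m]$, of weight $m$, over the summands $Y$ of $Y_m$. Bisimplicial $\omega$-categories are treated in the same way. Simplicial maps and extra degeneracies that respect summands induce controlled maps.

The complex $\Ch(X)$ is the quotient of $\Ch(X_\bullet)$ by the degeneracies in the first direction, and on both sides the blocks are given by prefixes. In the normalization theorem, the section and the homotopy are, in each simplicial degree, finite linear combinations of simplicial operators. Hence the natural map $\Ch(X_\bullet)\to\Ch(X)$ is a controlled homotopy equivalence.
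\end{cons}

We say that a map $h$ of degree 1 \emph{contracts} a complex in degrees $\leq n$ if $dh+hd=1$ on elements of those degrees.

\begin{lemma}\label{twisted}
Let $K$ be a twisted sum of complexes $K_i$, and let $h_i\colon K_i\to K_i$ be maps of degree $1$. Put
\[
h'=\bigoplus_i h_i,\qquad \nu=\partial h'+h'\partial,\qquad h=h'\sum_{j\geq0}(-\nu)^j.
\]
Then $h$ in degrees $\leq n$ depends only on the $h_i$ in degrees $\leq n$. If all the $h_i$ contract in degrees $\leq n$, or are tame, or are $l$-controlled, then the same holds for $h$.
\end{lemma}
\begin{proof}
The map $\nu$ preserves degrees and lowers weights. So on $K_i$ the series has at most $w_i+1$ nonzero terms, and its sum is $(1+\nu)^{-1}$. The first claim follows. So do the claims on tameness and control, since weights are bounded on a tame set and constant on an $l$-block for $l\geq 1$.

If the $h_i$ contract in degrees $\leq n$, then $dh'+h'd=1+\nu$ in those degrees. Hence $1+\nu$ commutes with $d$ there, and $dh+hd=(dh'+h'd)(1+\nu)^{-1}=1$.
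\end{proof}

The next lemma is the coinduction principle that we need.

\begin{lemma}\label{coind}
Let $(K_q)_{q\in Q}$ be a set of controlled complexes. Let $\mathcal{S}$ be the smallest class of controlled complexes that contains every $K_q^\flat[1]$ and is closed under the shift $[1]$, controlled homotopy equivalence and twisted sums. If every $K_q$ is in $\mathcal{S}$, then every $K_q$ has a controlled contraction.
\end{lemma}
\begin{proof}
Let $h=(h_q)_{q\in Q}$ range over the families of linear maps $h_q\colon K_q\to K_q$ of degree 1. Call a controlled complex $K$ \emph{reducible} if there is a function $\Gamma$ assigning to each $h$ a linear map $\Gamma(h)\colon K\to K$ of degree 1 such that, for all $n,l\geq0$:
\begin{enumerate}[label=(\alph*)]
\item $\Gamma(h)$ in degrees $\leq n$ depends only on $h$ in degrees $<n$;
\item if all $h_q$ contract in degrees $<n$, then $\Gamma(h)$ contracts in degrees $\leq n$;
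\item if all $h_q$ are $l$-controlled, then $\Gamma(h)$ is $(l+1)$-controlled.
\end{enumerate}
The complex $K_q^\flat[1]$ is reducible, with $\Gamma(h)=-h_q$. Shifts of reducible complexes are reducible, and so are twisted sums, by Lemma~\ref{twisted}. Suppose that $f\colon K\to K'$ and $g\colon K'\to K$ are controlled chain maps with $1-gf=ds+sd$ for a controlled $s$. If $K'$ is reducible through $\Gamma'$, then $K$ is reducible through $\Gamma(h)=s+g\,\Gamma'(h)f$. So every complex in $\mathcal{S}$ is reducible.

Choose such a function $\Gamma_q$ for each $K_q$. By (a), the equations $h_q=\Gamma_q(h)$ can be solved simultaneously by recursion on the degree. By (b) and induction on $n$, each $h_q$ is a contraction. Every map is $0$-controlled, so by (c) and induction on $l$, each $h_q$ is controlled.
\end{proof}

\begin{teor}\label{laxadj}
If $u$ is an iterated lax adjoint, then $\Ch(u)$ is a controlled, and hence tame, homotopy equivalence.
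\end{teor}
\begin{proof}
Write $K_u=\cone(\Ch(u))$. We describe the argument when $u\colon A\to B$ satisfies (L); case (R) is its mirror image. For sequences $\ba=(a_0,\dots,a_m)$ in $A$ and $\bb=(b_0,\dots,b_n)$ in $B$, the 1-cell $\varepsilon_{b_0}$ gives an $\omega$-functor
\[
q_{\ba,\bb}\colon A(\ba)\times A(a_m,rb_0)\times B(\bb)\longrightarrow A(\ba)\times B(ua_m,b_0)\times B(\bb).
\]
It is an iterated lax adjoint, by Example~\ref{exadj}(i). We choose data as in Definition~\ref{defadj} for each of these maps and repeat. After countably many rounds, we obtain a set $Q$ of iterated lax adjoints with chosen data, containing $u$ and closed under this construction. We check the hypothesis of Lemma~\ref{coind} for $(K_q)_{q\in Q}$. All members of $Q$ are treated alike, so it suffices to show that $K_u\in\mathcal{S}$.

Consider the two-sided bar construction
\[
P(u)_{m,n}=\coprod_{\ba,\bb}A(\ba)\times B(ua_m,b_0)\times B(\bb),
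\]
which is a bisimplicial $\omega$-category with summands. Its two augmentations give a commutative diagram
\begin{equation}\label{quillen}
\begin{tikzcd}
\Ch(A_\bullet)\arrow[d,"u"']&\Ch(P(u))\arrow[l,"\alpha"']\arrow[r,"\beta"]\arrow[d]&\Ch(B_\bullet)\arrow[d,equal]\\
\Ch(B_\bullet)&\Ch(P(\id_B))\arrow[l,"\alpha'"]\arrow[r,"\beta'"']&\Ch(B_\bullet).
\end{tikzcd}
\end{equation}
For fixed $\ba$, the simplicial object in $n$, augmented over $A(\ba)$, has an extra degeneracy that inserts $ua_m$ in front of $\bb$. So $\cone(\alpha)$ is a twisted sum over $\ba$, with weights $m$, of complexes that have controlled contractions. By Lemma~\ref{twisted}, $\alpha$ is a controlled homotopy equivalence. The same holds for $\alpha'$ and, symmetrically, for $\beta'$. Together with Construction~\ref{chains}, this gives $K_u\simeq\cone(\beta)$.

Now $\cone(\beta)$ is a twisted sum over $\bb$, with weights $n$, of the complexes $\cone(\beta_\bb)[n]$. Here $\beta_\bb\colon\Ch(P_\bb)\to\Ch(B(\bb))^\flat$ is the augmentation of the simplicial object $P_\bb$ obtained by fixing $\bb$. The maps $q_{\ba,\bb}$ assemble into a simplicial map $e\colon P'_\bb\to P_\bb$, where
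\[
(P'_\bb)_m=\coprod_{\ba}A(\ba)\times A(a_m,rb_0)\times B(\bb).
\]
Appending $rb_0$ to $\ba$ is an extra degeneracy for $P'_\bb$ over $B(\bb)$. Hence $\beta_\bb\circ\Ch(e)$ is a controlled homotopy equivalence, and
\[
\cone(\beta_\bb)\simeq\cone(\Ch(e))[1].
\]
The right hand side is a twisted sum over $\ba$, with weights $m$, of complexes that are isomorphic to $K_{q_{\ba,\bb}}^\flat[m+1]$ through controlled maps. Therefore $K_u\in\mathcal{S}$.
\end{proof}

\begin{coroll}\label{thomasonstrong}
The class $\Th$ is a strong basic localizer.
\end{coroll}
\begin{proof}
After Recall~\ref{recthomason}, it remains to show that $|u|$ is $k$-connected for every iterated lax adjoint $u$ and every $k$. We use induction on $k$, the case $k=-1$ being vacuous, and follow the previous proof with realizations in place of chains. The maps $\alpha$, $\alpha'$ and $\beta'$ of~\eqref{quillen} and the composites $\beta_\bb e$ become weak equivalences. If all the $|q_{\ba,\bb}|$ are $k$-connected, so is the realization of $e$. Then every $\beta_\bb$ is $(k+1)$-connected, hence so are $\beta$ and $|u|$.
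\end{proof}

\section{Theorem A for tame equivalences}\label{secA}

We now prove that the following class is a strong basic localizer. The main step is to describe tame sets by maps out of suitable $\omega$-categories. This shows that natural constructions on chains are tame, so that we can use acyclic models.

\begin{defne}
We denote by $\W_R$ the class of $\omega$-functors $u$ such that $\Ch(u)$ is a tame homotopy equivalence.
\end{defne}

\begin{defne}
An $\omega$-category $X$ is \emph{finitely ordered} if it has finitely many objects, every $X(x,x)$ is terminal, and $X(x,y)$ and $X(y,x)$ are both nonempty only when $x=y$. It is \emph{compact} if $X$ and all its iterated homs are finitely ordered.
\end{defne}

A compact $\omega$-category may have non-identity cells in every dimension.

\begin{lemma}\label{closure}
Compact $\omega$-categories are closed under finite coproducts, finite products and commas.
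\end{lemma}
\begin{proof}
The first two cases are clear. By~\eqref{homcomma}, every iterated hom of a comma of compact $\omega$-categories is again such a comma. So it suffices to show that such a comma $u\cm v$ is finitely ordered. It has finitely many objects. If there are 1-cells in both directions between $(a,b,f)$ and $(a',b',f')$, then $a=a'$ and $b=b'$. As $A(a,a)$ and $B(b,b)$ are terminal, the two homs are then $f'\cm f$ and $f\cm f'$. These are the duals of the homs between $f$ and $f'$ in $C(ua,vb)$. Hence $f=f'$, and both homs are terminal.
\end{proof}

For an $\omega$-category $Y$, let $[m](Y)$ have objects $0,\dots,m$, with hom from $i$ to $j$ the cartesian power $Y^{\times(j-i)}$ if $i\leq j$ and empty otherwise. Composition is concatenation.

\begin{prop}\label{tamecompact}
A set $U$ of nondegenerate multisimplices of $X$ is tame if and only if there are a compact $S$ and an $\omega$-functor $f\colon S\to X$ such that every element of $U$ is the image of a multisimplex of $S$. In particular, the whole basis of $\Ch(S)$ is tame when $S$ is compact.
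\end{prop}
\begin{proof}
Let $S$ be compact, and let $\bx$ be the head of a nondegenerate multisimplex of $S$. If $x_{i-1}=x_i$, then $S(x_{i-1},x_i)$ is terminal and the summand $S(\bx)$ lies in the image of a degeneracy, which is impossible. So $\bx$ is a strictly increasing sequence in a finite poset, and there are finitely many heads. The tail is a nondegenerate multisimplex of the compact $S(\bx)$. By induction on $l$, there are finitely many $l$-prefixes. Since a preimage of a nondegenerate multisimplex is nondegenerate and $\Ch(f)$ is tame, the condition is sufficient.

Conversely, let $U$ be tame. For each of the finitely many heads $\bx=(x_0,\dots,x_m)$ occurring in $U$, the corresponding tails form a tame set $U_\bx$ in $X(\bx)$. We define, for all pairs $(X,U)$ at once,
\[
S(X,U)=\coprod_{\bx}\,[m](S_\bx),\qquad\text{where } S_\bx=S(X(\bx),U_\bx),
\]
together with $f\colon S(X,U)\to X$. On the summand $\bx$, the map $f$ sends $i$ to $x_i$, is given by $S_\bx\to X(\bx)\to X(x_{i-1},x_i)$ on the hom from $i-1$ to $i$, and extends to the other homs by composition. These formulas determine the cells of dimension $k+1$, their composites and their images from those of dimension $k$. So they define $S(X,U)$ and $f$ by recursion on the dimension.

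Each $S(X,U)$ is finitely ordered, and its iterated homs are empty or finite products of $\omega$-categories of the same form. Hence it is compact. Finally, every $\sigma\in U$ lifts along $f$, by induction on its degree. This is clear for objects. Otherwise, lift the tail of $\sigma$ to $S_\bx$, map it diagonally to $S_\bx^{\times m}$, and give it the head $(0,\dots,m)$.
\end{proof}

\begin{rem}\label{natural}
Every linear map $t_X\colon\Ch(X)\to\Ch(X)$ that is natural in $X$ is tame. Indeed, a tame set lies in the image of some $\Ch(f)\colon\Ch(S)\to\Ch(X)$ with $S$ compact. This image is stable under $t_X$ and is spanned by a tame set.
\end{rem}

\begin{rec}[Acyclic models, \cite{EM}]\label{models}
Let $F$ and $G$ be functors from a category to complexes augmented over $R$. Suppose that each $F_n$ is a direct summand of a sum of functors $R[\operatorname{Hom}(M,-)]$, for objects $M$ such that $G(M)$ is \emph{acyclic}, meaning that $G(M)\to R$ is a quasi-isomorphism. Then there is a natural augmented chain map $F\to G$, unique up to natural homotopy.

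Our models are $\theta()=\1$ and $\theta(m_1,\dots,m_k)=[m_1](\theta(m_2,\dots,m_k))$. The multisimplices of type $(m_1,\dots,m_k)$ of $X$ are the $\omega$-functors $\theta(m_1,\dots,m_k)\to X$. Normalized chains are a natural direct summand of unnormalized ones, so $\Ch$ has the form required of $F$.

Every finite product of models has a last object, and the homs into that object are again finite products of models. So its map to $\1$ is an iterated lax adjoint, and its chain complex is acyclic by Theorem~\ref{laxadj}.
\end{rec}

\begin{prop}\label{products}
If $u\in\W_R$, then $Y\times u\in\W_R$ for every $Y$.
\end{prop}
\begin{proof}
In $\Ch(Y)\otimes\Ch(A)$, call a set tame if it lies in a product of two tame sets. Then $\Ch(Y)\otimes-$ preserves tame homotopy equivalences. It suffices to find a natural tame homotopy equivalence between $\Ch(Y)\otimes\Ch(A)$ and $\Ch(Y\times A)$.

Both functors of $(Y,A)$ are acyclic on pairs of models, and both have the form required in Recall~\ref{models}. So there are natural chain maps in both directions, and natural homotopies from their composites to the identities.

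In either complex, a tame set lies in the image of the corresponding complex of a pair of compact $\omega$-categories $(S,S')\to(Y,A)$. This follows from Proposition~\ref{tamecompact}, since a map $S\to Y\times A$ factors through $S\times S$. For a compact pair, the whole basis of either complex is tame. As in Remark~\ref{natural}, all the natural maps above are therefore tame.
\end{proof}

\begin{cons}\label{bar}
Let $v\colon A\to C$ be an $\omega$-functor. The internal category of Recall~\ref{reccomma} gives associative and unital compositions
\[
(c\cm c')\times(c'\cm c'')\to c\cm c'',\qquad (c\cm c')\times(c'\un A)\to c\un A,
\]
the second of which commutes with the projections to $A$. We obtain a simplicial $\omega$-category with summands
\[
\Br_m(v)=\coprod_{c_0,\dots,c_m}(c_0\cm c_1)\times\dots\times(c_{m-1}\cm c_m)\times(c_m\un A),
\]
augmented over $A$. Put $\T(v)=\Ch(\Br_\bullet(v))$, and let $\pi\colon\T(v)\to\Ch(A)$ be the augmentation. All this is functorial in $v$ with respect to commutative squares, and all the induced chain maps are tame.
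\end{cons}

\begin{prop}\label{section}
There is a tame chain map $\varphi\colon\Ch(A)\to\T(\id_A)$, natural in $A$, such that $\pi\varphi$ is tamely homotopic to the identity.
\end{prop}
\begin{proof}
We first show that $\T(\id_\theta)$ is acyclic for every model $\theta$, with objects $0,\dots,m_1$. The nonempty summands of $\Br_m(\id_\theta)$ are those with $c_0\leq\dots\leq c_m$. Each factor of such a summand is a lax slice $c_m\un\theta$ or the dual of a finite product of models, so its map to $\1$ is an iterated lax adjoint. Removing one factor at a time, we see from Example~\ref{exadj}(i) and Theorem~\ref{laxadj} that the summand has acyclic chains. Thus $\T(\id_\theta)$ has the homology of the nerve of $[m_1]$, as required.

Let $\T'(A)\subseteq\T(\id_A)$ be the normalized subcomplex in the direction $m$. The inclusion is a natural quasi-isomorphism, and the $m$-th column of $\T'(A)$ is isomorphic to the quotient of $\Ch(\Br_m(\id_A))$ by the images of the degeneracies. By Recall~\ref{models}, there is a natural augmented chain map $\varphi\colon\Ch(A)\to\T'(A)$, and $\pi\varphi$ is naturally homotopic to the identity. The homotopy is tame by Remark~\ref{natural}.

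It remains to show that $\varphi$ is tame as a map to $\T(\id_A)$. Let $S$ be compact, with $N$ objects. For $m\geq N$, every nonempty summand of $\Br_m(\id_S)$ has $c_{i-1}=c_i$ for some $i$. As $c_i\cm c_i$ is terminal, this summand lies in the image of a degeneracy. So $\T'(S)$ is contained in the columns $m<N$. Each $\Br_m(\id_S)$ is compact by Lemma~\ref{closure}, so these columns are spanned by a tame set $V$.

Now let $U$ be a tame set in $\Ch(A)$, and choose $f\colon S\to A$ as in Proposition~\ref{tamecompact}. By naturality, $\varphi\langle U\rangle\subseteq f_*\langle V\rangle$, where $f_*\colon\T(\id_S)\to\T(\id_A)$ is the induced tame map. Hence $\varphi\langle U\rangle$ is tame.
\end{proof}

\begin{teor}\label{thmA}
The class $\W_R$ is a strong basic localizer. It contains every Thomason equivalence between $n$-categories, for every finite $n$.
\end{teor}
\begin{proof}
The class $\W_R$ is saturated by definition, and contains the iterated lax adjoints by Theorem~\ref{laxadj}. The multisimplicial nerve of $X^J$ is that of $X$ with the order reversed in the directions $j\in J$. This gives a natural isomorphism $\Ch(X^J)\cong\Ch(X)$ that matches the bases up to sign, and matches their blocks. So $\W_R$ is stable under dualities.

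We prove (W3). Let $u\colon A\to B$ and $w\colon B\to C$, put $v=wu$, and assume that every $c\un u$ is in $\W_R$. Let $\psi_v$ be the composite of $\varphi$ with the map $\T(\id_A)\to\T(v)$ induced by $v$, and define $\psi_w$ likewise. By naturality, we have a commutative diagram of tame chain maps
\[
\begin{tikzcd}
\Ch(A)\arrow[r,"\psi_v"]\arrow[d,"\Ch(u)"']&\T(v)\arrow[r,"\pi"]\arrow[d,"u_*"]&\Ch(A)\arrow[d,"\Ch(u)"]\\
\Ch(B)\arrow[r,"\psi_w"']&\T(w)\arrow[r,"\pi"']&\Ch(B).
\end{tikzcd}
\]
Both horizontal composites equal $\pi\varphi$. By Proposition~\ref{section}, $\Ch(u)$ is thus a retract of $u_*$ in the tame homotopy category.

On each summand, $\Br_m(v)\to\Br_m(w)$ has the form $Y\times(c_m\un u)$, and so lies in $\W_R$ by Proposition~\ref{products}. Hence $\cone(u_*)$ is a twisted sum of tamely contractible complexes. By Lemma~\ref{twisted}, $u_*$ is a tame homotopy equivalence. A retract of an isomorphism is an isomorphism, so $u\in\W_R$.

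Finally, a nondegenerate multisimplex of an $n$-category is determined by its $(n+1)$-prefix. So tame sets are finite, and every linear map out of the chains of an $n$-category is tame. A Thomason equivalence induces a quasi-isomorphism of nonnegatively graded free complexes, by Recall~\ref{recthomason}. This is a homotopy equivalence, which between $n$-categories is automatically tame.
\end{proof}

\section{Failure of minimality}\label{secfail}

In this section, we produce Thomason equivalences whose codomain is compact and whose domain has only finite tame sets. We determine exactly when they lie in $\W_R$, and deduce Theorem~\ref{intromain}.

We write $\Sigma Y$ for $[1](Y)$, calling its two objects $a$ and $b$. The space $|\Sigma Y|$ is the unreduced suspension of $|Y|$.

\begin{cons}\label{consE}
Let $M$ be a finite poset with a chosen minimal element $a$. We define an $\omega$-category $E_M$ by recursion on the dimension. Its objects are the elements of $M$ and a further object $b$. It contains $M$ as a full sub-$\omega$-category, and
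\[
E_M(a,b)=E_M,\qquad E_M(b,b)=\1,
\]
while all other homs from or to $b$ are empty. Since $a$ is minimal, there are no further composites to define. The iterated homs of $E_M$ are $E_M$, $\1$ and $\emptyset$, so $E_M$ is compact.

From $M\subseteq E_M$ and $\Sigma E_M\subseteq E_M$, we obtain inclusions $\Sigma^kM\subseteq E_M$ for all $k\geq0$. They induce an $\omega$-functor
\[
e_M\colon E'_M=\bigvee_{k\geq0}\Sigma^kM\longrightarrow E_M,
\]
where the wedge identifies the objects $a$. No new composites appear in the wedge, since no non-identity 1-cell ends at $a$. When $M$ is the discrete poset $\{a,c\}$, this is the map described in the introduction.
\end{cons}

\begin{prop}\label{example}
The $\omega$-functor $e_M$ is a Thomason equivalence. It belongs to $\W_R$ if and only if $\widetilde H_*(|M|;R)=0$.
\end{prop}
\begin{proof}
Let $D_k=\Sigma^k\{a\}\subseteq\Sigma^kM$. Each $|D_k|$ is contractible. Inside $E_M$ the $D_k$ form an increasing chain, with union $D$, and inside $E'_M$ they form a wedge $D'$. So $|D|$ and $|D'|$ are contractible subcomplexes of $|E_M|$ and $|E'_M|$.

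A nondegenerate multisimplex of $E_M$ consists of $k\geq0$ heads $(a,b)$, followed either by the object $b$ or by a nondegenerate simplex of $M$. It lies outside $D$ exactly when it ends with a simplex of $M$ other than the vertex $a$. In that case it lies in $\Sigma^kM$ for this $k$ only. Therefore $e_M$ induces a homeomorphism
\[
|E'_M|/|D'|\;\cong\;\bigvee_{k\geq0}|\Sigma^kM|/|D_k|\;\cong\;|E_M|/|D|.
\]
So $e_M\in\Th$, and
\begin{equation}\label{homology}
\widetilde H_n(|E_M|;R)\cong\bigoplus_{k\geq0}\widetilde H_{n-k}(|M|;R).
\end{equation}

The whole basis of $\Ch(E_M)$ is tame, by Proposition~\ref{tamecompact}. On the other hand, a tame set in $\Ch(E'_M)$ has finitely many heads, and so lies in finitely many of the $\Sigma^kM$. Each of these has finitely many nondegenerate multisimplices, so the set is finite. It follows that every tame chain map $\Ch(E_M)\to\Ch(E'_M)$ vanishes in all large degrees.

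If $\widetilde H_*(|M|;R)\neq0$, then~\eqref{homology} is nonzero for infinitely many $n$. No tame chain map $\Ch(E_M)\to\Ch(E'_M)$ is then a quasi-isomorphism, and $e_M\notin\W_R$.

If $\widetilde H_*(|M|;R)=0$, then the augmentations of $\Ch(E_M)$ and $\Ch(E'_M)$ are homotopy equivalences. They are tame ones, because all linear maps into $\Ch(E_M)$ or $R$, and all those out of $\Ch(E'_M)$ or $R$, are tame. So $E_M\to\1$ and $E'_M\to\1$ are in $\W_R$, and hence so is $e_M$.
\end{proof}

We can now prove Theorem~\ref{intromain}, in its strong form.

\begin{teor}\label{main}
For a set $P$ of prime numbers, let
\[
\W^P=\Th\cap\bigcap_{p\in P}\W_{\mathbb{F}_p}.
\]
The classes $\W^P$ are pairwise distinct strong basic localizers of $\oCat$. For every finite $n$, the restriction of $\W^P$ to $\nCat{n}$ is the class of all Thomason equivalences between $n$-categories.

In particular, $\Th$ is not the smallest basic localizer of $\oCat$, and restriction of basic localizers from $\oCat$ to $\Cat$ is not injective. Both statements remain true if only strong basic localizers are allowed.
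\end{teor}
\begin{proof}
An intersection of a set of strong basic localizers is a strong basic localizer. So $\W^P$ is one, by Corollary~\ref{thomasonstrong} and Theorem~\ref{thmA}. The latter also gives the restriction to $\nCat{n}$.

For a prime $p$, let $M_p$ be the poset of faces of a finite triangulation of the Moore space obtained by attaching a disc to a circle along a map of degree $p$. For a prime $q$, the homology $\widetilde H_*(|M_p|;\mathbb{F}_q)$ vanishes exactly when $q\neq p$. By Proposition~\ref{example}, we have $e_{M_p}\in\W^P$ if and only if $p\notin P$. Hence $\W^P$ determines $P$.
\end{proof}

Two further features of the low-dimensional theory are lost. Chiche's bijection~\cite{Chiche} is compatible with localization, so that every 2-category becomes isomorphic to a category. And basic localizers of $\Cat$ are stable under filtered colimits, by Maltsiniotis's~\cite[Proposition 2.4.12]{Maltsiniotis}.

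\begin{coroll}
\leavevmode
\begin{enumerate}
\item Let $\W$ be the smallest basic localizer of $\oCat$, or the smallest strong one, and let $M=\{a,c\}$ be discrete. In $\oCat[\W^{-1}]$, the object $E_M$ is not isomorphic to an $n$-category for any finite $n$.
\item If $P$ is nonempty, then $\W^P$ is not stable under colimits of countable chains.
\end{enumerate}
\end{coroll}
\begin{proof}
(i) As $\W\subseteq\W_{\mathbb{Z}}$, an isomorphism with an $n$-category $A$ would give a tame homotopy equivalence $\Ch(E_M)\to\Ch(A)$ over $\mathbb{Z}$. This map would vanish in large degrees, because tame sets in $\Ch(A)$ are finite. That contradicts~\eqref{homology}.

(ii) Take $M=M_p$ with $p\in P$. The map $e_M$ is the colimit of the maps
\[
\bigvee_{k\leq n}\Sigma^kM\longrightarrow\bigcup_{k\leq n}\Sigma^kM.
\]
These are Thomason equivalences, by collapsing the $D_k$ as in the proof of Proposition~\ref{example}. Their domains and codomains are $(n+1)$-categories, so they lie in $\W^P$, whereas $e_M$ does not.
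\end{proof}

\begin{rem}
The localizers $\W^P$ cannot be told apart in any finite dimension, so Theorem~\ref{main} is no obstruction to the analogue of Theorem~\ref{classical} for finite $n$. Ara and Maltsiniotis's~\cite{AMI} also proposes to generalize the characterization of $\Th$ by Quillen's Theorem~B. We have not investigated that question.
\end{rem}

\end{document}
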